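# A short proof of the Konstantopoulos–Yuan extendibility criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konstantopoulos and Yuan characterized the exchangeable random vectors of length $n$ that extend to exchangeable vectors of length $N$. We prove their theorem in under a page, using only the Hahn–Banach theorem, a finite subcover and Carathéodory's extension theorem. The proof needs neither local compactness nor the Hausdorff property. The same argument gives their theorem on infinite extendibility. An example shows that tightness cannot be omitted.

## 1. The theorem

Let $S$ be a topological space with its Borel $\sigma$-algebra. As in [KY], powers of $S$ carry the product $\sigma$-algebra. Write $b(S^m)$ for the bounded measurable real functions on $S^m$, and $\|\cdot\|$ for the supremum norm.

A probability measure $\mu$ on $S$ is *tight* if there are compact Borel sets of measure arbitrarily close to $1$. It is *outer regular* if $\mu(B)=\inf\{\mu(O):O\supset B \text{ open}\}$ for every Borel set $B$. In a Hausdorff space every compact set is Borel, so there these are the definitions of [KY].

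Let $X=(X_1,\dots,X_n)$ be exchangeable and let $N\ge n$. We call $X$ *$N$-extendible* if it has the law of the first $n$ coordinates of an exchangeable vector $(Y_1,\dots,Y_N)$.

For $f\in b(S^N)$, put
$$Uf=\frac1{N!}\sum_\sigma f\circ\sigma ,$$
where $\sigma$ runs over the permutations of the coordinates. We regard $b(S^n)$ as the subspace of $b(S^N)$ consisting of functions of the first $n$ coordinates. Every injection $\{1,\dots,n\}\to\{1,\dots,N\}$ extends to exactly $(N-n)!$ permutations, so on this subspace $U$ is the operator $U^N_n$ of [KY]. Following [KY], define
$$\|\mathcal E^N_n\|=\sup\big\{|\mathbb E g(X)| : g\in b(S^n),\ \|Ug\|\le 1\big\}.$$

**Theorem 1.** *Let $S$ be any topological space. Let $X$ be an exchangeable random element of $S^n$ such that the law $\mu$ of $X_1$ is tight and outer regular, and let $N\ge n$. Then $X$ is $N$-extendible if and only if $\|\mathcal E^N_n\|=1$.*

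### Previous work

For finite $S$, extendibility is a question of finite-dimensional convexity, a viewpoint due to de Finetti [dF]. For Polish $S$, Carlier, Friesecke and Vögler [CFV] describe the convex set of extendible laws and use Prokhorov's theorem to show that it is weakly closed.

For locally compact Hausdorff $S$, Theorem 1 is the main theorem of Konstantopoulos and Yuan [KY, Theorem 1.2]. Their proof, the only one I know in that generality, is developed over two sections containing eleven lemmas.

### What is new

The main contribution is the proof in Section 2, which uses no result of [KY]. It removes their inversion formula for urn measures, their Markov-type estimates, Urysohn's lemma and the Riesz representation theorem, and it introduces no further tool in their place. The hypotheses "locally compact" and "Hausdorff" disappear as a result. Sections 4 and 5 contain by-products and are not needed for Theorem 1.

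The individual devices are classical. Building invariance into the dominating functional in the Hahn–Banach theorem goes back to Banach limits [Ban]. Duality for marginal problems goes back to Kellerer [Ke] and Strassen [St]; see Rigo [Ri] for the finitely additive approach. The principle that compact approximation of the marginals forces countable additivity on rectangles is due to Marczewski and Ryll-Nardzewski [MR]. We prove the case we need by the covering argument familiar from the construction of Lebesgue measure; see [Bad] for a recent account of that argument.

### Results used

The proof quotes two textbook theorems.

* **Hahn–Banach** [Ru, Theorem 3.3]. Let $p$ be a seminorm on a real vector space. A linear functional on a subspace that is bounded in absolute value by $p$ extends linearly to the whole space with the same bound.
* **Carathéodory** [Bi, Theorems 11.3 and 3.3]. A nonnegative, finitely additive, countably subadditive set function on a semiring, vanishing at $\emptyset$, extends to a measure on the generated $\sigma$-algebra. Two probability measures that agree on the semiring agree on that $\sigma$-algebra.

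## 2. Proof of Theorem 1

Since $U1=1$, we always have $\|\mathcal E^N_n\|\ge1$. Applying the definition to $g/(\|Ug\|+\delta)$ and letting $\delta\downarrow0$, we see that $\|\mathcal E^N_n\|=1$ is equivalent to
$$|\mathbb E g(X)|\le\|Ug\|\qquad\text{for all } g\in b(S^n). \tag{1}$$
If $Y$ is an exchangeable extension of $X$, then $\mathbb E g(X)=\mathbb E\,Ug(Y)$, which gives (1). Conversely, assume (1).

**Step 1: a finitely additive extension.** The map $f\mapsto\|Uf\|$ is a seminorm on $b(S^N)$. By Hahn–Banach, the functional $g\mapsto\mathbb E g(X)$ extends to a linear functional $L$ on $b(S^N)$ with
$$|Lf|\le\|Uf\|. \tag{2}$$
For measurable $A\subset S^N$, put $q(A)=L(1_A)$. Then $q$ is finitely additive, has total mass $1$, and gives the first $n$ coordinates the law of $X$. It is nonnegative, because (2) gives $1-q(A)=L(1_{A^c})\le1$. It is permutation invariant, because $U(f\circ\sigma-f)=0$, so that (2) gives $L(f\circ\sigma)=Lf$. In particular, every coordinate has law $\mu$ under $q$.

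**Step 2: countable subadditivity on rectangles.** A *rectangle* is a product of $N$ Borel sets. If $R=\prod B_i$ and $R'=\prod B_i'$, then every $x\in R\setminus R'$ has $x_i\in B_i\setminus B_i'$ for some $i$. Hence
$$q(R\setminus R')\le\sum_i\mu(B_i\setminus B_i'). \tag{3}$$

Every Borel set $B\subset S$ can be approximated in $\mu$-measure from outside by open sets. It can also be approximated from inside by compact Borel sets: take $C\setminus O$, where $C$ is a compact Borel set of measure close to $1$ and $O$ is an open set approximating $B^c$ from outside. By (3), every rectangle can therefore be approximated in $q$ from outside by open rectangles and from inside by compact rectangles.

Suppose that a rectangle $R$ is covered by rectangles $R_1,R_2,\dots$, and let $\varepsilon>0$. Choose a compact rectangle $K\subset R$ and open rectangles $G_k\supset R_k$ with
$$q(R\setminus K)<\varepsilon,\qquad q(G_k\setminus R_k)<\varepsilon2^{-k}.$$
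Finitely many of the $G_k$ cover $K$, so
$$q(R)\le q(K)+\varepsilon\le\sum_k q(G_k)+\varepsilon\le\sum_k q(R_k)+2\varepsilon. \tag{4}$$
Thus $q(R)\le\sum_kq(R_k)$.

**Step 3: conclusion.** The rectangles form a semiring generating the product $\sigma$-algebra. By Carathéodory, there is a probability measure $Q$ on $S^N$ that agrees with $q$ on rectangles. Permutation invariance and the law of the first $n$ coordinates can both be checked on rectangles, so $Q$ inherits them from $q$. Hence $Q$ is the law of an exchangeable extension of $X$. $\qquad\blacksquare$

## 3. Comparison with the original proof

Both proofs use Hahn–Banach and Carathéodory, and both enlarge rectangles to open ones. Two changes remove the rest of the original argument.

First, [KY] extends the map $Ug\mapsto\mathbb Eg(X)$ in the supremum norm, after proving that this map is well defined and bounded. We extend the expectation itself and put the symmetry into the seminorm.

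Second, [KY] obtains countable additivity by constructing a separate Riesz measure and proving that it agrees with the functional on rectangles. We use the one-dimensional marginals of $q$ directly, through (3).

| In [KY] (arXiv numbering) | Here |
|---|---|
| Urn measures, inversion of a triangular matrix, well-definedness and boundedness (Lemmas 2.1, 3.1, 3.3, 3.4) | Not needed |
| Symmetrization of the extension and monotonicity (Lemmas 3.8, 3.9(i)–(ii)) | Read off from (2) |
| A Markov-type inequality and a count of injections (Lemma 3.9(iii) and the main proof) | The union bound (3) |
| Urysohn's lemma, the norm on $C_c(S^N)$, Riesz representation, and comparison of the two set functions (Lemma 3.11 and the main proof) | One finite subcover, in (4) |

Nothing is lost by skipping the first row. The supremum defining $\|\mathcal E^N_n\|$ makes sense in $[1,\infty]$ as it stands. Moreover, each side of the equivalence in Theorem 1 implies (1), and (1) makes the map $Ug\mapsto\mathbb Eg(X)$ well defined and bounded.

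## 4. Two by-products

For locally compact Hausdorff spaces, the next result is [KY, Theorem 4.1]. It is proved there using a normed quotient space, the finite case and Kolmogorov's extension theorem. Here we repeat Section 2 with a different seminorm.

**Theorem 2.** *Under the hypotheses of Theorem 1, suppose that $X$ is $N$-extendible for every $N\ge n$. Then $X$ has the law of the first $n$ terms of an infinite exchangeable sequence.*

*Proof.* Regard $\bigcup_m b(S^m)$ as a space of functions on $S^{\mathbb N}$. Let $U_N$ average over the permutations of the first $N$ coordinates, and put
$$p(f)=\limsup_{N\to\infty}\|U_Nf\|.$$
This is a seminorm with $p(f)\le\|f\|$. It satisfies $p(f\circ\sigma-f)=0$ for every permutation $\sigma$ of finitely many coordinates. By (1), $|\mathbb Eg(X)|\le p(g)$ for $g\in b(S^n)$. Step 1, with this seminorm, gives a permutation invariant, finitely additive probability $q$ on the cylinder sets that extends the law of $X$.

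A rectangle now means a product of Borel sets, all but finitely many equal to $S$. Inequality (3) still holds. Suppose that a rectangle $R=\prod B_i$ is covered by rectangles $R_k$. To prove $q(R)\le\sum_k q(R_k)$ we may assume $q(R)>0$.

Let $0<\varepsilon<q(R)$ and choose open rectangles $G_k\supset R_k$ as before. Choose compact Borel sets $K_i\subset B_i$ with $\mu(B_i\setminus K_i)<\varepsilon2^{-i}$. They are nonempty, since $\mu(B_i)\ge q(R)>\varepsilon$.

By Tychonoff's theorem, finitely many $G_k$ cover $\prod K_i$. These $G_k$ depend only on the first $m$ coordinates, for some $m$, so they also cover
$$K=K_1\times\dots\times K_m\times S\times S\times\cdots.$$
By (3), $q(R\setminus K)<\varepsilon$. Hence (4) holds, and Step 3 finishes the proof. $\qquad\blacksquare$

The topology can also be dispensed with. A probability measure $\mu$ on a measurable space $S$ is *perfect* if, for every measurable $\varphi:S\to\mathbb R$, some Borel set $E\subset\varphi(S)$ satisfies $\mu(\varphi^{-1}E)=1$.

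**Proposition 3.** *Theorems 1 and 2 hold on any measurable space, with "tight and outer regular" replaced by "perfect".*

*Proof.* Topology was used only in the covering argument. A given cover involves only countably many sets $D_1,D_2,\ldots\subset S$, namely the sides of $R$ and of the $R_k$. Put $\varphi=\sum_j3^{-j}1_{D_j}$, and give $S$ the topology whose open sets are $\varphi^{-1}O$, for $O\subset\mathbb R$ open.

If $s\in D_j$ and $t\notin D_j$, then $|\varphi(s)-\varphi(t)|\ge3^{-j}/2$. So each $D_j$ is both open and closed.

By perfectness and inner regularity of Borel probability measures on $\mathbb R$, there are compact sets $F\subset\varphi(S)$ with $\mu(\varphi^{-1}F)$ arbitrarily close to $1$. The set $\varphi^{-1}F$ is compact in our topology, because $\varphi$ maps it onto $F$. Thus each $D_j$ is open and is approximated from inside by the compact measurable sets $D_j\cap\varphi^{-1}F$. This is all that the covering argument needs. $\qquad\blacksquare$

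## 5. Tightness cannot be omitted

Step 1 works on every measurable space, but the theorem does not. The following example uses a set of full outer measure, in the tradition of Sparre Andersen and Jessen [AJ].

**Proposition 4.** *There are a subspace $S\subset\mathbb R$ and an exchangeable pair in $S^2$, with outer regular marginal, such that $\|\mathcal E^3_2\|=1$ but the pair is not $3$-extendible.*

*Proof.* Let $a:\mathbb R\to\mathbb R$ be additive and discontinuous, and put $S=\{x:a(x)>0\}$. Since $S$ is a metric space, every Borel probability measure on it is outer regular.

Ostrowski's theorem [Os] says that an additive function bounded above on a set of positive Lebesgue measure is continuous. So $S$ meets every Borel set of positive measure. By Fubini's theorem and induction, $S^d$ meets every Borel set of positive measure in $\mathbb R^d$.

Consequently, every absolutely continuous law $\nu$ on $\mathbb R^d$ induces a law on $S^d$ by
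$$\nu^S(A\cap S^d)=\nu(A),\qquad A\subset\mathbb R^d\text{ Borel}.$$
This is well defined and countably additive because Borel sets that miss $S^d$ are $\nu$-null. The operation $\nu\mapsto\nu^S$ commutes with permutations and marginals. It preserves total variation distances and integrals of Borel functions.

Let $\gamma_\rho$ be the centred normal law on $\mathbb R^2$ with unit variances and correlation $\rho$. For $-\frac12<\rho<1$, it is a marginal of an exchangeable normal law on $\mathbb R^3$. That law has a density, since its covariance matrix has eigenvalues $1+2\rho,\ 1-\rho,\ 1-\rho$. So $\gamma_\rho^S$ is $3$-extendible and therefore satisfies (1).

As $\rho\downarrow-\frac12$, the density of $\gamma_\rho$ converges pointwise to that of $\gamma_{-1/2}$. By Scheffé's lemma the laws converge in total variation. Hence $\gamma_{-1/2}^S$ also satisfies (1), that is, $\|\mathcal E^3_2\|=1$.

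An $S$-valued exchangeable extension $(Y_1,Y_2,Y_3)$ of $\gamma_{-1/2}^S$ would satisfy
$$\mathbb E(Y_1+Y_2+Y_3)^2=3+6\cdot(-\tfrac12)=0.$$
But $a(Y_1+Y_2+Y_3)=a(Y_1)+a(Y_2)+a(Y_3)>0=a(0)$, so the sum never vanishes. This is a contradiction. $\qquad\blacksquare$
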